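\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\title[Volume stability for the $L_p$-Rogers--Shephard inequality]{Volume stability for the $L_p$-Rogers--Shephard inequality in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simplices are the only extremizers of the $L_p$-Rogers--Shephard inequality, but the known stability estimates need a deficit $\eps$ that is exponentially small in the dimension. We prove that a convex body always fills all but $O(\eps n^2\log n)$ of its smallest circumscribed simplex. For polynomially small $\eps$, we find the exact optimal coefficient of $\eps$ for every $n$ and $p$, and we show that the relative symmetric difference to some simplex is $O(\eps)$, with a constant independent of $n$ and $p$.
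\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $K\subset\R^n$ be a convex body that contains the origin. For $p\in[1,\infty]$, the Firey sum $K\oplus_p(-K)$ has support function $(h_K^p+h_{-K}^p)^{1/p}$. It equals $K-K$ for $p=1$ and $\conv(K\cup(-K))$ for $p=\infty$. The \textit{$L_p$-Rogers--Shephard inequality} reads
\begin{equation}\label{eq:RS}
|K\oplus_p(-K)|\le\kappa_{n,p}|K|,\qquad
\kappa_{n,p}:=\sum_{k=0}^n\binom nk^2\binom{n/q}{k/q}^{-1},
\end{equation}
where $\frac1p+\frac1q=1$. The two endpoint cases go back to Rogers and Shephard \cite{RS57,RS58}. Bianchini and Colesanti \cite{BC} proved \eqref{eq:RS} in the plane, and Manui, Ndiaye and Zvavitch \cite{MNZ} proved it for locally anti-blocking bodies. In these two classes, Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN} showed that the extremizers for $p>1$ are the simplices with a vertex at the origin. Kotrbat\'y and Mouamine \cite{KM} then obtained the inequality and its equality case for all convex bodies.

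The next question is how close $K$ must be to a simplex when the \textit{deficit}
\[
\eps=\eps_p(K):=1-\frac{|K\oplus_p(-K)|}{\kappa_{n,p}|K|}
\]
is small. B\"or\"oczky \cite{Bor} treated $p=1$. The strongest result for general $p$ is due to Brandenberg, Gonz\'alez Merino and Grundbacher \cite{BGG}. It bounds the Banach--Mazur distance to a simplex by $1+\gamma\eps+\frac{(\gamma\eps)^2}{2(1-\gamma\eps)}$ when $\eps<1/\gamma$, where $\gamma=\binom{n/q}{1/q}\kappa_{n,p}/n\ge2^n/n$. It also locates the origin, again with exponential constants. For the Banach--Mazur distance such a loss is unavoidable, as a simplex with one truncated vertex shows (see \cite{HS}).

We show that the exponential loss disappears when closeness is measured by volume. Throughout, $T$ is a simplex of minimal volume containing $K$, and
\[
\delta:=1-|K|/|T|.
\]

\begin{theorem}\label{thm:global}
For every $p\in[1,\infty]$ and every convex body $K\subset\R^n$ with $0\in K$,
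\[
\delta\le 230\,n^2(2+\log_2n)\,\eps .
\]
If $p>1$, then the barycentric coordinates $x_i$ of the origin in $T$ satisfy
\[
1-\max_i x_i\le4\Big(1+\frac qn\Big)(\eps+\delta).
\]
\end{theorem}

Taking $\eps=0$ recovers the characterizations in \cite{FMMN,KM}. For polynomially small deficits we can identify the best constant.

\begin{theorem}\label{thm:sharp}
There are absolute constants $A,c>0$ such that, for all $p$ and $K$ as above,
\[
\delta\le\frac{(n-1)\kappa_{n,p}}{\kappa_{n,p}-2}\,\eps+n^A\eps^{1+c}.
\]
For each $n\ge2$ and $p\in[1,\infty]$, the coefficient of $\eps$ is the smallest possible.
\end{theorem}

If the simplex is not required to contain $K$, the dimension drops out of the leading term.

\begin{theorem}\label{thm:free}
There are absolute constants $A,c>0$ such that, for all $p$ and $K$ as above, some simplex $S$ satisfies
\[
|K\triangle S|\le\big(410\,\eps+n^A\eps^{1+c}\big)|K|.
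\]
In particular, $|K\triangle S|\le411\,\eps|K|$ whenever $\eps\le n^{-A/c}$.
\end{theorem}

The linear order in Theorem \ref{thm:free} is optimal (Remark \ref{rem:linear}). Two natural statements are not proved here. We do not know whether $|K\triangle S|\le C\eps|K|$ holds with an absolute constant $C$ for \textit{all} $\eps$. Also, for $p>1$ we locate the origin relative to $T$, but not relative to $S$.

Section \ref{sec:prelim} collects the tools we need. Theorems \ref{thm:global}, \ref{thm:sharp} and \ref{thm:free} are proved in Sections \ref{sec:global}, \ref{sec:sharp} and \ref{sec:free}, each building on the previous one.

\subsection{Related literature}
The proof of \eqref{eq:RS} in \cite{KM} rests on the solution of Godbersen's conjecture given there. The equality cases of that conjecture were settled in \cite{FPS,FKMW}. Hug and Szusterman \cite{HS} proved Banach--Mazur stability for the individual Godbersen inequalities, with optimal exponents. A higher-order version of \eqref{eq:RS} appears in \cite{BGG}.

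Lemma \ref{lem:chord} starts from the covariogram argument of \cite{RS57}. It then iterates an inequality of Artstein-Avidan, Chor and Ostrover \cite{ACO}, which near equality acts as a B\'ezout inequality for mixed volumes; see \cite{LW} for the relation of such inequalities to simplices. Lemma \ref{lem:hyper} follows the hypercontraction method of \cite{KS}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sch} for mixed volumes. Put $N=n+1$, $\kappa=\kappa_{n,p}$ and $\omega_k=\binom nk^2\binom{n/q}{k/q}^{-1}$. Then $\sum_k\omega_k=\kappa\ge2^n$. For $u\in[0,1]$ we always write
\[
s=u^{1/q},\qquad t=(1-u)^{1/q},
\]
so that $s=t=1$ if $p=1$. By \cite{LYZ}, $K\oplus_p(-K)=\bigcup_u(sK-tK)$. Define
\[
\Lambda(K):=\Big(1+\frac nq\Big)\int_0^1|sK-tK|\,du=\sum_{k=0}^n\omega_k\binom nk^{-1}V(K[k],-K[n-k]).
\]
We use two known inequalities, whose short proofs are recalled in the appendix. The first comes from \cite{KM}:
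\begin{equation}\label{eq:KM}
|K\oplus_p(-K)|\le\Lambda(K).
\end{equation}
The second is a case of \cite[Theorem 4.1]{ACO}. For compact convex sets $L_1,\dots,L_n$, with $L_I=(L_i)_{i\in I}$,
\begin{equation}\label{eq:ACO}
V(K[k],-K[n-k])\,V(L_1,\dots,L_n)\le\sum_{|I|=k}V(L_I,K[n-k])\,V(L_{I^c},K[k]).
\end{equation}
Taking all $L_i=K$ gives Godbersen's inequality $V(K[k],-K[n-k])\le\binom nk|K|$. Simplices attain equality in it, so $\Lambda(T)=\kappa|T|$.

We also need two classical results. By Klee \cite{Kl}, the centroid of every facet of $T$ belongs to $K$. By \cite{LS,Gu}, if $\mu$ is a log-concave probability measure, $D$ is an origin-symmetric convex body and $\lambda\ge1$, then
\begin{equation}\label{eq:dilation}
1-\mu(\lambda D)\le(1-\mu(D))^{(\lambda+1)/2}.
\end{equation}

\begin{lemma}\label{lem:p1}
We have $\eps_1(K)\le2\eps_p(K)$.
\end{lemma}

\begin{proof}
Let $g_k\ge0$ be the relative deficit in the $k$th Godbersen inequality. By \eqref{eq:KM}, $\eps_p\ge\sum_k\omega_kg_k/\kappa$, with equality for $p=1$. So it suffices to show $\binom{n/q}{k/q}\kappa\le2\binom{2n}n$. For $x\in(0,1]$, the product formula for $\Gamma$ gives
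\[
\binom{xn}{xn/2}\binom{xn}{xk}^{-1}=\prod_{j\ge1}\bigg(1-\Big(\frac{k-n/2}{j/x+n/2}\Big)^2\bigg)^{-1},
\]
which is at least $1$ and nondecreasing in $x$. Hence
\[
\binom{n/q}{k/q}\kappa\le\binom{n/q}{n/(2q)}\kappa\le\binom n{n/2}2^n\le2\binom{2n}n.
\]
The last step uses $4^y/\sqrt{\pi(y+1)}\le\binom{2y}y\le4^y/\sqrt{\pi y}$.
\end{proof}

Finally, we fix barycentric coordinates. Let $\ell(y)=\sum_iy_i$ on $\R^N$, and identify $T$ with $\{y\ge0:\ell(y)=1\}$. Volume on the hyperplanes $\{\ell=\text{const}\}$ is normalized so that $|T|=1$. Let $F_I$ be the face of $T$ spanned by the $e_i$ with $i\in I$. A point of $sT-tT$ that has coordinates of both signs can be written, almost everywhere uniquely, as
\begin{equation}\label{eq:param}
z=(s-r)a-(t-r)b,\qquad a\in F_I,\quad b\in F_{I^c},\quad0\le r<\min(s,t),
\end{equation}
where $k=|I|\in\{1,\dots,n\}$. With $da,db$ the uniform probability measures, the volume element is
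\begin{equation}\label{eq:element}
n\binom{n-1}{k-1}(s-r)^{k-1}(t-r)^{n-k}\,dr\,da\,db .
\end{equation}

\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

Put $D=K-K$ and $L=2+\log_2n$. Let $\theta$ be a random point of $\partial D$, distributed according to the normalized cone measure.

\begin{lemma}\label{lem:chord}
If $|K|=1$ and $\eps_1\le\frac12$, then $\E\,V([0,\theta],K[n-1])\ge1-21L\eps_1$.
\end{lemma}

\begin{proof}
Let $\varphi(r)=|K\cap(K+r\theta)|^{1/n}$. This function is concave on $[0,1]$, so $G(r)=\varphi(r)^n/(1-r)^n$ is nondecreasing, and $G(0)=1$. Writing $\int_D|K\cap(K+z)|\,dz=1$ in polar coordinates gives
\[
(1-\eps_1)\,\E\int_0^1G(r)\,n\binom{2n}nr^{n-1}(1-r)^n\,dr=1.
\]
The probability density in this integral gives $[\frac12,1]$ the mass $\frac12(1-4^{-n}\binom{2n}n)\ge\frac14$. Hence $g:=G(\frac12)-1\ge0$ satisfies $\E g\le8\eps_1$.

Fix $\theta=y-y'$ with $y,y'\in K$, and set $W=2\big(K\cap(K+\theta/2)\big)-y$. Then $W\supset K$ and $|W|=1+g$. Define
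\[
a_j=V([0,\theta],W[j],K[n-1-j]),\qquad0\le j\le n-1.
\]
A translate of $[0,\theta]$ lies in $K$, so $a_j\le|W|$. The left derivative of $\varphi^n$ at $\frac12$ is $-|\theta|$ times the volume of the projection of $K\cap(K+\theta/2)$ onto $\theta^\perp$. That is, it equals $-n2^{1-n}a_{n-1}$. By concavity,
\[
a_{n-1}=|W|^{\frac{n-1}n}\big(-\varphi'_-(\tfrac12)\big)\ge2-|W|^{1/n}\ge1-g.
\]

We now replace the copies of $W$ by $K$, about half of them at a time. Apply \eqref{eq:ACO} to the list defining $a_j$, multiply by $\binom nk\binom{2n}n^{-1}$, and sum over $k$. The left side becomes $(1-\eps_1)a_j$. On the right, $I$ is distributed as the intersection of $[n]$ with a uniform $n$-subset of $[2n]$. By the symmetry $I\leftrightarrow I^c$, we may condition on the index of the segment lying in $I$. Each other index then lies in $I$ with probability $\frac{n-1}{2n-1}\le\frac12$. The factor without the segment is at most $|W|$. Thus
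\[
(1-\eps_1)a_j\le(1+g)\,\E a_{j'},
\]
where $j'\in\{0,\dots,j\}$ is random and $\E j'\le j/2$. If $g\le1$, it follows that $a_j\le\E a_{j'}+2(\eps_1+g)$.

Started at $n-1$, the Markov chain $j\mapsto j'$ reaches $0$ in expected time at most $\sum_{m\ge0}\min(1,n2^{-m})\le L$. Therefore
\[
a_0\ge1-g-2L(\eps_1+g),
\]
and this is trivially true if $g>1$. Average over $\theta$ and use $L\ge3$.
\end{proof}

The next lemma handles the position of the origin.

\begin{lemma}\label{lem:origin}
Let $p>1$, and let the origin have barycentric coordinates $x\in T$. Then
\[
|T\oplus_p(-T)|\le\kappa|T|\Big(1-\frac n{4(n+q)}\Big(1-\sum_ix_i^2\Big)\Big).
\]
\end{lemma}

\begin{proof}
The body $T\oplus_p(-T)$ is the image of the convex body
\[
\{z\in\R^N:\ell(z_+)^q+\ell(z_-)^q\le1\}
\]
under the projection $z\mapsto z-\ell(z)x$. The boundary of this body consists of $\pm T$ and of the points $sa-tb$ with $a\in F_I$, $b\in F_{I^c}$. Put $x_I=\sum_{i\in I}x_i$. The coordinates in $I$ of the image of $sa-tb$ add up to $s(1-x_I)+tx_I$. Cauchy's projection formula and \eqref{eq:element} give
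\[
2|T\oplus_p(-T)|=2+\frac nq\sum_I\binom{n-1}{k-1}\int_0^1s^{k-1}t^{n-k}\big|(1-x_I)s^{1-q}-x_It^{1-q}\big|\,du .
\]
Apply $|v-w|=v+w-2\min(v,w)$. With $v+w$ in place of $|v-w|$, the right side is affine and symmetric in $x$, hence constant on $T$. Evaluating at a vertex and using \eqref{eq:RS} shows that this constant is at most $2\kappa$.

Next, $\min(v,w)\ge x_I(1-x_I)$, and $\sum_{|I|=k}x_I(1-x_I)=\binom{n-1}{k-1}(1-\sum_ix_i^2)$. Hence
\[
|T\oplus_p(-T)|\le\kappa-\frac nq\Big(1-\sum_ix_i^2\Big)\int_0^1Q_{n-1}\,du,
\]
where
\[
Q_m=\sum_j\binom mj^2s^jt^{m-j}=\frac1{2\pi}\int_0^{2\pi}|\sqrt s+\sqrt t\,e^{i\phi}|^{2m}\,d\phi .
\]
Since $Q_n\le4Q_{n-1}$ and $\kappa=(1+\frac nq)\int_0^1Q_n\,du$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Put $\eta=21L\eps_1$. By Lemma \ref{lem:p1}, the first assertion follows from $\delta\le2en^2\eta$. To prove this, we may assume that $2en^2\eta<1$, that $|K|=1$ and, after a translation, that $0$ is interior to $K$.

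Let $h(v)=\E\langle v,\theta\rangle_+$. The surface area measure $S_K$ is centered, $\frac1n\int h_K\,dS_K=1$, and $\frac1n\int h\,dS_K\ge1-\eta$ by Lemma \ref{lem:chord}. So the convex hull of the compact set $\{(v,h(v)):h_K(v)=1\}\subset\R^{n+1}$ contains a point $(0,\tau)$ with $\tau\ge1-\eta$. The highest such point lies on the boundary of the hull, so it is a convex combination of $n+1$ points of the set. This yields $v_0,\dots,v_n\in\R^n$ with
\[
\sum_iv_i=0,\qquad\sum_ih_K(v_i)=1,\qquad\sum_ih(v_i)\ge1-\eta .
\]
The function $\|z\|_*=\sum_i\langle v_i,z\rangle_+$ is a seminorm, and $\E\|\theta\|_*\ge1-\eta$. For $y,y'\in K$ we have $\|y-y'\|_*\le\sum_i(h_K(v_i)-\langle v_i,y'\rangle)=1$. Thus $D\subset D_*:=\{\|\cdot\|_*\le1\}$.

Let $\mu$ be the uniform probability measure on $D_*\cap RD$, where $R\ge2$. Put $m=\mu(D)$ and $\lambda=1+\frac1n$. For $1\le\rho\le\lambda$ we have $\rho^n-1\le en(1-1/\rho)$, and so
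\[
\mu(\lambda D)-m=m\,\E\big[\min(\lambda,\|\theta\|_*^{-1})^n-1\big]\le enm\eta .
\]
On the other hand, \eqref{eq:dilation} gives
\[
\mu(\lambda D)-m\ge(1-m)\big(1-(1-m)^{1/(2n)}\big)\ge\frac{m(1-m)}{2n}.
\]
Hence $1-m\le2en^2\eta$. Letting $R\to\infty$, we get $|D|\ge(1-2en^2\eta)|D_*|$.

In particular, $D_*$ has finite volume, so the $v_i$ span $\R^n$. The affine functions $h_K(v_i)-\langle v_i,\cdot\rangle$ are then the barycentric coordinates of a simplex $T'\supset K$, and $T'-T'=D_*$. By \eqref{eq:RS} with $p=1$,
\[
|K|/|T|\ge|K|/|T'|\ge|D|/|D_*|\ge1-2en^2\eta .
\]

For the second assertion, combine Lemma \ref{lem:origin} with
\[
(1-\eps)(1-\delta)\kappa|T|=|K\oplus_p(-K)|\le|T\oplus_p(-T)|
\]
and $\sum_ix_i^2\le\max_ix_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

To first order, $K$ is obtained from $T$ by pushing each facet inward along a convex function. The volume of $K$ sees the mean of this function over the facet, while $\Lambda(K)$ sees its means over faces of lower dimension. We begin with a comparison of such means.

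\begin{lemma}\label{lem:faces}
Given a simplex, let $X_k$ be a uniform point of a uniformly chosen face with $k$ vertices, and let $c_k$ be the centroid of that face. Let $f$ be convex.
\begin{itemize}
\item[(a)] If $k\le l$, then $X_l=\sum_{j=1}^l\lambda_jY_j$, a random convex combination in which each $Y_j$ is distributed as $X_k$ and is independent of $\lambda_j$. In particular, $\E f(X_k)$ is nonincreasing in $k$.
\item[(b)] If $k\ge2$, then $\E f(X_k)\le\frac{k-1}k\E f(X_{k-1})+\frac1k\E f(c_k)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), order the $l$ vertices cyclically at random, and let $J_1,\dots,J_l$ be the arcs of length $k$. In barycentric coordinates, put $\lambda_jY_j=\frac1kX_l\mathbf 1_{J_j}$. Since $X_l$ is a normalized vector of independent exponential variables, $Y_j$ is uniform on $F_{J_j}$ and independent of $\lambda_j$.

For (b), write $X_k=\rho Y+(1-\rho)c_k$ with $Y$ on the relative boundary of the face. Then $Y$ is distributed as $X_{k-1}$, and $\rho$ is independent of $(Y,c_k)$ with mean $\frac{k-1}k$.
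\end{proof}

The following lemma will show that the nonlinear terms are negligible. Let $Z_\alpha\in\R^m_+$ have independent coordinates, each equal to $0$ with probability $1-\alpha$ and otherwise exponential with mean $1/\alpha$. Fix $\alpha=\frac{31}{32}$ and $\beta=\frac{15}{16}$.

\begin{lemma}\label{lem:hyper}
There is an absolute constant $c_0>0$ such that every convex Lipschitz function $f:\R^m_+\to[0,\infty)$ satisfies $\|f(Z_\alpha)\|_{2+c_0}\le\|f(Z_\beta)\|_2$.
\end{lemma}

\begin{proof}
An $L_2$-norm of $f$ in some of the variables is a nonnegative convex Lipschitz function of the others. By induction it therefore suffices to treat $m=1$. Below, $C$ denotes absolute constants.

Put $G=f^2$. The variables $Z_\alpha,Z_\beta$ have mean $1$, and $\E(Z_\alpha-y)_+=e^{-\alpha y}$ for $y\ge0$. Hence
\[
\mathcal E:=\E G(Z_\beta)-\E G(Z_\alpha)=\int_0^\infty(e^{-\beta y}-e^{-\alpha y})\,G''(dy).
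\]
The kernel is at least $C^{-1}\min(y,1)e^{-\beta y}$. Since $f$ is convex and $f(1)\ge0$, Taylor's formula gives
\[
(f(x)-f(1))^2\le G(x)-G(1)-G'_+(1)(x-1)\le C(1+x)e^{\beta x}\mathcal E .
\]
Take $r=2.05$, so that $\beta r/2<\alpha$, and write $Y=f(Z_\alpha)$. Then $\|Y-f(1)\|_r^2\le C\mathcal E$.

Let $Y'$ be an independent copy of $Y$. We use Jensen's inequality, the symmetry of $Y-Y'$, and the two-point inequality $\frac12(|v+w|^r+|v-w|^r)\le(v^2+(r-1)w^2)^{r/2}$ of \cite{Bon}. They give
\[
\|Y\|_r^2\le\|\E Y+Y-Y'\|_r^2\le(\E Y)^2+(r-1)\|Y-Y'\|_r^2\le\|Y\|_2^2+C_1\mathcal E
\]
with an absolute constant $C_1\ge1$. Put $\tau=1/C_1$ and define $c_0$ by $\frac1{2+c_0}=\frac{1-\tau}2+\frac\tau r$. By H\"older's inequality,
\[
\|Y\|_{2+c_0}^2\le(1-\tau)\|Y\|_2^2+\tau\|Y\|_r^2\le\|Y\|_2^2+\mathcal E=\|f(Z_\beta)\|_2^2.\qedhere
\]
\end{proof}

We now set up the linearization. Write $O^*(x)$ for a quantity bounded in absolute value by $n^Ax$, with $A$ an absolute constant. Theorem \ref{thm:global} says that $\delta=O^*(\eps)$, so we may assume $\eps>0$. Put
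\[
c=\frac{c_0}{8(1+c_0)},\qquad\sigma=\eps^c,\qquad k_0=\lfloor\alpha n\rfloor .
\]
Note that $\lfloor N/2\rfloor\le k_0\le n-1$. We may also assume that $\sigma\le n^{-A_0}$ for a large absolute constant $A_0$. Otherwise $\delta=O^*(\sigma\eps)$, which gives the bound in Theorem \ref{thm:sharp}. It also gives Theorem \ref{thm:free}, with $S=T$ if $\delta\le\frac12$ and with any $S\subset K$ if not.

Let $\cC\subset\R^N_+$ be the cone generated by $K\subset T$. For $y\in\R^N_+$, define
\begin{align*}
d(y)&=\min\{\ell(w):w\ge0,\ y+w\in\cC\},\\
\psi_i(y)&=\min\{w_i+\sigma\ell(w):w\ge0,\ y+w\in\cC\},
\end{align*}
where $\psi_i$ is used only when $y_i=0$. These functions are convex and positively homogeneous, and $0\le\psi_i\le2d$. By Klee's theorem, $\psi_i$ vanishes at the centroid of the facet $\{y_i=0\}$, and $d(e_j)\le n-1$ for all $j$. Hence $d$ is Lipschitz and $d\le n$ on $T$.

Let $X_k$ be the random point of Lemma \ref{lem:faces} for $T$, and let $X^i_k$ be the one for the facet $\{y_i=0\}$.

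\begin{lemma}\label{lem:second}
If $k\ge k_0$, then $\E d(X_k)=O^*(\eps)$ and $\E d(X_k)^2=O^*(\sigma^4\eps)$.
\end{lemma}

\begin{proof}
Suppose that the point \eqref{eq:param} equals $sy-ty'$ with $y,y'\in K$. Then $w:=sy-(s-r)a=ty'-(t-r)b$. Since $a$ and $b$ have disjoint supports,
\begin{equation}\label{eq:w}
w\ge0,\qquad\ell(w)=r,\qquad(s-r)a+w\in\cC,\qquad(t-r)b+w\in\cC .
\end{equation}
For $s=t=1$ this forces $r\ge(1-r)d(a)$, hence $r\ge d(a)/N$. Put $d_k=\E d(X_k)$ and $\pi_k=\binom Nk\binom{n-1}{k-1}\binom{2n}n^{-1}$, so that $\sum_{k=1}^n\pi_k=1$. By \eqref{eq:element},
\[
\frac1N\sum_{k=1}^n\pi_kd_k\le1-\frac{|K-K|}{|T-T|}\le\eps_1+\delta=O^*(\eps).
\]
The largest weight is $\pi_{\lfloor N/2\rfloor}\ge1/n$. So Lemma \ref{lem:faces}(a) gives $d_k=O^*(\eps)$ for all $k\ge\lfloor N/2\rfloor$.

Take $Z_\alpha,Z_\beta$ in $\R^N_+$. Given that $Z_\beta$ has $k\ge1$ nonzero coordinates, $Z_\beta/\ell(Z_\beta)$ is distributed as $X_k$ and is independent of $\ell(Z_\beta)$. For $k\le N/2$, this event has probability at most $\binom Nk16^{-N/2}\le\pi_k$. Using $d\le n$ on $T$, we obtain $\E d(Z_\beta)^2=O^*(\eps)$.

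The number $k_0$ is within $2$ of a mode of the binomial law with parameters $N,\alpha$. So $Z_\alpha$ has exactly $k_0$ nonzero coordinates with probability at least an absolute constant times $1/n$. Lemmas \ref{lem:hyper} and \ref{lem:faces}(a) now give
\[
\E d(X_k)^{2+c_0}=O^*(\eps^{1+c_0/2})\qquad(k\ge k_0).
\]
Finally, $\E d^2\le(\E d)^{\frac{c_0}{1+c_0}}(\E d^{2+c_0})^{\frac1{1+c_0}}=O^*(\eps^{1+4c})$.
\end{proof}

For $1\le k\le n$, set
\[
M_k=\sum_i\E\psi_i(X_k^i),\qquad P_k=\frac{2k\omega_k}{n\kappa}.
\]
Since $\omega_k=\omega_{n-k}$, we have $\sum_kP_k=1$, and $P_n=2/\kappa$. By Lemma \ref{lem:second}, $M_k=O^*(\eps)$ for $k\ge k_0$.

\begin{prop}\label{prop:key}
We have
\begin{gather}
\delta\le nM_n+O^*(\sigma\eps),\label{eq:vol}\\
n\sum_{k=1}^nP_k\big(M_{\max(k,k_0)}-M_n\big)\le\eps+O^*(\sigma\eps).\label{eq:gap}
\end{gather}
\end{prop}

\begin{proof}
\textit{Step 1: the volume of $K$.} Let $y\in T\setminus K$. Choose a linear functional $\nu$ that is nonnegative on $\cC$ and has $\nu(y)<0$. Normalize it so that its largest coefficient is $\nu_i=1$. Write $y^{(i)}$ and $y^{(ij)}$ for $y$ with the indicated coordinates replaced by $0$. Whenever $y'+w\in\cC$, we have $-\nu(y')\le\nu(w)$. There are two cases.
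\begin{itemize}
\item If $\nu_j\le\sigma$ for all $j\ne i$, take $y'=y^{(i)}$ to get $y_i<\psi_i(y^{(i)})$.
\item If $\nu_j>\sigma$ for some $j\ne i$, take $y'=y^{(ij)}$ to get $y_i+\sigma y_j<d(y^{(ij)})$.
\end{itemize}
For a uniform point $y\in T$, the coordinate $y_i$ has density at most $n$ and is independent of $y^{(i)}/(1-y_i)$. So the first case has total measure at most $nM_n$. Similarly, $(y_i,y_j)$ has density at most $n^2$, so the second case has measure $O^*(\sigma^{-1}\E d(X_{n-1})^2)$. Lemma \ref{lem:second} gives \eqref{eq:vol}.

\textit{Step 2: the volume of $sK-tK$.} Let $\bar\psi_i=\min(\psi_i,\sigma^2)$ and $\bar M_k=\sum_i\E\bar\psi_i(X^i_k)$. Fix $u\in[\sigma,1-\sigma]$, so that $\sigma\le s,t\le1$. If the point \eqref{eq:param} lies in $sK-tK$, then \eqref{eq:w} gives
\[
(s-r)\psi_i(a)\le w_i+\sigma r\quad(i\notin I),\qquad(t-r)\psi_i(b)\le w_i+\sigma r\quad(i\in I).
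\]
Summing over $i$ yields
\[
R:=s\sum_{i\notin I}\bar\psi_i(a)+t\sum_{i\in I}\bar\psi_i(b)\le(1+2N\sigma)r.
\]
So the points with $r<R/(1+2N\sigma)$ lie outside $sK-tK$. As $R\le N\sigma\min(s,t)$, integrating \eqref{eq:element} over these points gives
\[
|sT-tT|-|sK-tK|\ge(1-O^*(\sigma))\sum_{k=1}^nk\binom nk^2(s^kt^{n-k}+s^{n-k}t^k)\bar M_k .
\]
The beta law with density proportional to $s^kt^{n-k}$ has mass at most $2N\sigma$ outside $[\sigma,1-\sigma]$. Integrating in $u$, we get
\[
\kappa-\Lambda(K)\ge(1-O^*(\sigma))\,n\kappa\sum_kP_k\bar M_k.
\]
By \eqref{eq:KM}, $\Lambda(K)\ge(1-\eps)(1-\delta)\kappa$. Therefore
\begin{equation}\label{eq:trunc}
n\sum_kP_k\bar M_k\le\eps+\delta+O^*(\sigma\eps).
\end{equation}

\textit{Step 3: removing the truncation.} Let $l=\max(k,k_0)$, and write $X^i_l=\sum_j\lambda_jY_j$ as in Lemma \ref{lem:faces}(a). Then
\[
\min(\psi_i(X^i_l),\sigma^3)\le\sum_{j=1}^l(\lambda_j+\sigma)\bar\psi_i(Y_j).
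\]
Indeed, this is convexity if all $\psi_i(Y_j)\le\sigma^2$, and otherwise the right side is at least $\sigma^3$. Also $\psi_i\le\min(\psi_i,\sigma^3)+4d^2/\sigma^3$. Taking expectations and using Lemma \ref{lem:second},
\[
M_l\le(1+n\sigma)\bar M_k+O^*(\sigma\eps).
\]
Since $M_l=O^*(\eps)$, this gives $\bar M_k\ge M_l-O^*(\sigma\eps)$. Insert this in \eqref{eq:trunc} and apply \eqref{eq:vol} to obtain \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Each $\psi_i$ vanishes at the centroid of its facet. Hence Lemma \ref{lem:faces} gives $M_k\ge M_{n-1}\ge\frac n{n-1}M_n$ for $k<n$, and \eqref{eq:gap} implies
\[
\Big(1-\frac2\kappa\Big)\frac{nM_n}{n-1}\le\eps+O^*(\sigma\eps).
\]
Together with \eqref{eq:vol}, this is the asserted inequality.

For optimality, let $T_0=\conv(0,e_1,\dots,e_n)\subset\R^n$ and, for $h>0$,
\[
K_h=\conv\Big(T_0\cup\Big\{\frac{1+h}n(1,\dots,1)\Big\}\Big),\qquad|K_h|=(1+h)|T_0|.
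\]
The body $T_0\oplus_p(-T_0)$ has volume $\kappa|T_0|$ by \cite{MNZ}, and it lies in the slab $|\sum_jy_j|\le1$. The two pyramids $\pm(K_h\setminus T_0)$ lie outside this slab. Hence $|K_h\oplus_p(-K_h)|\ge(\kappa+2h)|T_0|$, and so $\eps\le(1-2/\kappa)h$.

Now fix $n$ and let $h\to0$. Let $B$ be the matrix whose columns are the barycentric coordinates of $0,e_1,\dots,e_n$ in a minimal simplex $T\supset K_h$. It is column stochastic, and $|\det B|=|T_0|/|T|\ge(1+h)^{-n}\to1$. After relabelling the vertices of $T$, the matrix $B$ therefore tends to the identity. If $\Sigma$ is the sum of its off-diagonal entries, then $\det B=1-\Sigma+O(\Sigma^2)$.

The apex of $K_h$ lies in $T$, so $\frac{1+h}n\sum_{j\ge1}B_{0j}\ge hB_{00}$. Thus $\Sigma\ge(n-o(1))h$, and $\delta\ge(n-1-o(1))h$. We conclude that $\liminf_{h\to0}\delta/\eps\ge(n-1)\kappa/(\kappa-2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

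The factor $n-1$ in Theorem \ref{thm:sharp} comes from comparing each $\psi_i$ with its tangent at one point. We avoid it by averaging tangents taken on faces of a well-chosen dimension.

\begin{lemma}\label{lem:linear}
Let $\psi:\R^n_+\to\R$ be convex and positively homogeneous. Put $m_k=\E\psi(X_k)$, where $X_k$ refers to the standard simplex with $n$ vertices. For $1\le k_0<n$, there is a linear function $\xi$ such that
\[
\E|\psi(X_n)-\xi(X_n)|\le\Big(1+\frac n{n-k_0}\Big)(m_{k_0}-m_n).
\]
\end{lemma}

\begin{proof}
Choose $k\in(k_0,n]$ with $m_{k-1}-m_k\le(m_{k_0}-m_n)/(n-k_0)$. For each $J\subset[n]$ of size $k$, let $\xi_J$ be a linear minorant of $\psi$ on $\R^J_+$ that agrees with $\psi$ at the centroid of $F_J$. Averaging over a uniformly random $J$, define
\[
\psi^*(y)=\frac nk\,\E_J\psi(y\mathbf 1_J),\qquad\xi(y)=\frac nk\,\E_J\xi_J(y\mathbf 1_J).
\]
Then $\psi^*\ge\xi$, and $\psi^*\ge\psi$ by convexity. Moreover, $\E\psi^*(X_n)=m_k$ and $\E\xi(X_n)=\E\psi(c_k)$. Therefore
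\[
\E|\psi-\xi|(X_n)\le(m_k-m_n)+(m_k-\E\psi(c_k)).
\]
The first term is at most $m_{k_0}-m_n$. By Lemma \ref{lem:faces}(b), the second is at most $(k-1)(m_{k-1}-m_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Lemma \ref{lem:p1}, it suffices to treat $p=1$ with the constant $205$. We keep the notation of Section \ref{sec:sharp}.

For $p=1$, the sequence $(P_k)$ is the conditional law of $|I|$ from the proof of Lemma \ref{lem:chord}. Thus $\sum_k(k-1)P_k\le\frac{n-1}2$. Since $k_0\ge\frac{31}{32}(n-1)$, Markov's inequality gives $\sum_{k\le k_0}P_k\ge\frac{15}{31}$. All terms in \eqref{eq:gap} are nonnegative, so
\[
n(M_{k_0}-M_n)\le\tfrac{31}{15}\eps+O^*(\sigma\eps).
\]
As $n-k_0\ge n/32$, Lemma \ref{lem:linear} provides linear functions $\xi_i(y)=\sum_{j\ne i}\Xi_{ij}y_j$ such that
\[
\Theta:=n\sum_i\E|\psi_i-\xi_i|(X^i_n)\le33\cdot\tfrac{31}{15}\,\eps+O^*(\sigma\eps).
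\]
In particular, $\E|\xi_i(X_n^i)|=O^*(\eps)$. For independent standard exponential variables $E_j$, we have
\[
n\,\E|\xi_i(X^i_n)|=\E\Big|\sum_j\Xi_{ij}E_j\Big|\ge\tfrac12\max_j|\Xi_{ij}|.
\]
So the matrix $\Xi$, whose diagonal we set to zero, has entries $O^*(\eps)$. Define
\[
S=\{y\in\R^N:\ell(y)=1,\ y_i\ge\xi_i(y)\text{ for all }i\}.
\]
This is the simplex with vertices $v_j/\ell(v_j)$, where $v_j=(\mathrm{Id}-\Xi)^{-1}e_j$. Hence
\[
|S|=\frac{\det(\mathrm{Id}-\Xi)^{-1}}{\prod_j\ell(v_j)}=1-\sum_{i,j}\Xi_{ij}+O^*(\eps^2)=1-n\sum_i\E\xi_i(X^i_n)+O^*(\eps^2).
\]
By \eqref{eq:vol}, it follows that $|S|-|K|\le\Theta+O^*(\sigma\eps)$.

If $y\in K$, then the choice $w=y_ie_i$ shows that $\psi_i(y^{(i)})\le(1+\sigma)y_i$. If also $y\notin S$, then for some $i$ the point $X=y^{(i)}/(1-y_i)$ satisfies
\[
\frac{\psi_i(X)}{1+\sigma}\le\frac{y_i}{1-y_i}<\xi_i(X).
\]
For a uniform point $y\in T$, the middle term has density at most $n$ and is independent of $X$. Thus $|K\setminus S|\le\Theta+\sigma nM_n$. Altogether,
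\[
|K\triangle S|=2|K\setminus S|+|S|-|K|\le3\Theta+O^*(\sigma\eps)\le205\,\eps+O^*(\sigma\eps).
\]
Since $|K|=1-O^*(\eps)$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:linear}
The linear order in Theorem \ref{thm:free} cannot be improved. Fix $n$, and suppose that simplices $S_h$ satisfy $|K_h\triangle S_h|=o(h)$. Then $S_h\to T_0$. Let $U$ be a small ball around the centroid of the facet of $T_0$ opposite to $0$. Over $U$, the boundary of $S_h$ is the graph of an affine function, while that of $K_h$ is the graph of $h\phi$ for a fixed non-affine function $\phi$. So $|K_h\triangle S_h|$ is at least $h$ times the $L_1(U)$-distance from $\phi$ to the affine functions, a contradiction. It remains to recall that $\eps_p(K_h)\le h$.
\end{remark}

\section*{Appendix}

We recall the arguments of \cite{KM} and \cite{ACO} behind \eqref{eq:KM} and \eqref{eq:ACO}.

\begin{proof}[Proof of \eqref{eq:KM}]
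There is nothing to prove for $p=1$. Let $p>1$, and let $g$ be the gauge of $K\oplus_p(-K)$. Every $z$ with $g=g(z)\le1$ lies in $g\,(u_0^{1/q}K-(1-u_0)^{1/q}K)$ for some $u_0$. Since $0\in K$, it then lies in $sK-tK$ whenever $g^qu_0\le u\le1-g^q(1-u_0)$. These $u$ form an interval of length $1-g^q$. Hence
\[
\int_0^1|sK-tK|\,du\ge\int(1-g^q)_+\,dz=\frac q{n+q}|K\oplus_p(-K)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:ACO}]
In $\R^{2n}$, consider $\binom{2n}n$ times the mixed volume of $k$ copies of $\{0\}\times K$, of $n-k$ copies of $K\times\{0\}$, and of the diagonals $\{(y,y):y\in L_i\}$. By the shear $(x,y)\mapsto(y-x,y)$ and the projection formula \cite[Theorem 5.3.1]{Sch}, it equals the left side of \eqref{eq:ACO}. Enlarge each diagonal to $L_i\times L_i=(L_i\times\{0\})+(\{0\}\times L_i)$ and expand by multilinearity. The same formula then gives the right side.
\end{proof}

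\end{document}
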